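\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\AGL}{\mathrm{AGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}

\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Polynomial functions and $2$-arc-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

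\begin{abstract}
Giudici and Xia classified the finite $2$-arc-transitive digraphs with a vertex-quasiprimitive group of type SD or CD. We remove the assumptions of quasiprimitivity, simplicity and finiteness by classifying the connected $(G,2)$-arc-transitive digraphs for which $G$ has a regular subnormal subgroup of defect two. If this subgroup is core-free, the digraph is the Cayley digraph of the group generated, under pointwise multiplication, by the inner automorphisms of a centreless group, and every nontrivial centreless group occurs. For finite valency it suffices to assume $2$-geodesic-transitivity. We also treat diagonal groups over an arbitrary group, and show that the result fails for every larger defect.

\textit{Key words:} digraphs; $2$-arc-transitive; diagonal groups; polynomial functions

\textit{MSC2020:} 05C20, 05C25, 20B25
\end{abstract}

\maketitle

\section{Introduction}

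By a \emph{digraph} $\Gamma$ we mean a vertex set $V$ together with a nonempty relation $\rightarrow$ on $V$ that is irreflexive and antisymmetric. Digraphs and groups may be infinite unless stated otherwise. An \emph{$s$-arc} is a walk $v_0\rightarrow v_1\rightarrow\dots\rightarrow v_s$, and an \emph{arc} is a $1$-arc. For $G\leqslant\Aut(\Gamma)$, the digraph is \emph{$(G,s)$-arc-transitive} if its $s$-arcs form a single $G$-orbit; we omit $G$ when $G=\Aut(\Gamma)$. A $2$-arc $u\rightarrow v\rightarrow w$ is a \emph{$2$-geodesic} if $(u,w)$ is not an arc. Following Jin~\cite{Jin}, we call $\Gamma$ \emph{$(G,2)$-geodesic-transitive} if $G$ is transitive on the arcs and on the $2$-geodesics. The \emph{valency} of a vertex-transitive digraph is the cardinality of the set $\Gamma^+(v)$ of out-neighbours of a vertex $v$.

Praeger~\cite[Theorem~3.1]{Praeger1989} proved that a finite connected $(G,2)$-arc-transitive digraph is a directed cycle whenever $G$ has a vertex-regular normal subgroup, and Jin~\cite{Jin} extended this to $2$-geodesic-transitive digraphs. This settles four of the eight O'Nan-Scott types of quasiprimitive groups (see~\cite[Section~5]{Praeger1997}). Giudici and Xia~\cite[Theorem~1.2 and Corollary~1.4]{GX} settled the diagonal types SD and CD. They attached to each finite nonabelian simple group $T$ a digraph $\Gamma(T)$ on $|T|^{|T|-1}$ vertices, and proved that $\Gamma(T)$ and its direct powers are the only connected examples. Later work has concentrated on almost simple primitive groups (see~\cite{CY,GLX} and their references), on vertex-primitive Cayley digraphs~\cite{LSWX} and on reductions to simple groups~\cite{CP}.

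In types SD and CD the socle $N$ is not regular, but it has a regular normal subgroup, obtained by omitting some of its simple factors. So the theorems of Praeger and of Giudici and Xia are both partial answers to the following question. Its analogue for undirected graphs was studied by Song~\cite{Song}.

\begin{question}\label{qes}
Which connected $(G,2)$-arc-transitive digraphs admit subgroups $R\trianglelefteq N\trianglelefteq G$ with $R$ vertex-regular?
\end{question}

We answer Question~\ref{qes} in full. For a group $K$, let $K[x]$ be the free product of $K$ with an infinite cyclic group $\langle x\rangle$. Substituting elements of $K$ for $x$ turns each element of $K[x]$ into a \emph{polynomial function} $K\to K$. These functions form a group $\Pol(K)=K[x]/J(K)$ under pointwise multiplication, where $J(K)$ is the group of \emph{mixed identities} of $K$. The inner automorphisms of $K$ are polynomial functions, and we write $I(K)$ for the subgroup of $\Pol(K)$ that they generate. For $K\neq1$ with trivial centre, let $\Gamma(K)$ be the Cayley digraph with vertex set $I(K)$ in which
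\[
f\rightarrow f'\quad\text{if and only if}\quad f'f^{-1}\in\Inn(K).
\]
For finite simple $K$ this is the digraph of Giudici and Xia (Lemma~\ref{lemSimple}). The holomorph $\Hol(K)$ acts naturally on $K[x]$, and $\Cos$ denotes a coset digraph; both are described in Section~\ref{secPre}.

\begin{theorem}\label{thmMain}
Let $\Gamma$ be a connected digraph of valency at least $2$, and let $R\trianglelefteq N\trianglelefteq G\leqslant\Aut(\Gamma)$ with $R$ vertex-regular. Suppose either that $\Gamma$ is $(G,2)$-arc-transitive, or that $\Gamma$ has finite valency and is $(G,2)$-geodesic-transitive. Let $K$ be a vertex stabilizer in $N$ and let $C$ be the core of $R$ in $G$. Then the following hold.
\begin{itemize}
\item[(a)] $N$ is regular on arcs, $R$ has exactly $|K|$ conjugates in $G$, and $\Gamma$ is $(G,2)$-arc-transitive but not $(G,3)$-arc-transitive.
\item[(b)] There are a transitive subgroup $P$ of $\Hol(K)$ and a $P$-invariant normal subgroup $U$ of $K[x]$ with $U\leqslant J(K)$ such that, up to isomorphism,
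\[
N=K[x]/U,\quad C=J(K)/U,\quad G=N\rtimes P,\quad\Gamma=\Cos(N,K,x).
\]
\item[(c)] If $Z(K)=1$, then $\Gamma$ is a normal cover of $\Gamma(K)$. If $C=1$, then $Z(K)=1$ and $\Gamma\cong\Gamma(K)$.
\end{itemize}
Conversely, a triple $(K,P,U)$ as in \emph{(b)} with $K\neq1$ arises if and only if $[z,x]\notin U$ for all $z\in Z(K)\setminus\{1\}$. In particular, $\Gamma(K)$ arises with $C=1$ for every nontrivial centreless group $K$.
\end{theorem}

The proof uses nothing about simple groups. Taking $K$ to be a product of simple groups gives the classification in~\cite{GX} under weaker hypotheses.

\begin{corollary}\label{corSD}
Let $\Gamma$ be a finite connected $(G,2)$-geodesic-transitive digraph. Suppose that $G$ has a vertex-regular core-free subnormal subgroup which is a direct product of nonabelian simple groups. Then $\Gamma\cong\Gamma(T_1)\times\dots\times\Gamma(T_m)$ for some nonabelian simple groups $T_1,\dots,T_m$. In particular, if $G$ is vertex-quasiprimitive of type $\mathrm{SD}$ or $\mathrm{CD}$ with socle $T^k$, then $\Gamma\cong\Gamma(T)^m$, where $m=1$ for type $\mathrm{SD}$.
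\end{corollary}

Diagonal groups can be defined over any group $T$, see~\cite{BCPS}. For a cardinal $k\geqslant2$, let $D$ be the group of constant tuples in the Cartesian power $T^k$. Let $\Diag(T,k)$ be the permutation group on the right cosets of $D$ generated by the right multiplications, by $\Aut(T)$ acting on all coordinates at once, and by the permutations of the coordinates. Call a subset of $T$ \emph{homogeneous} if it is an orbit of a subgroup of $\Hol(T)$.

\begin{theorem}\label{thmDiag}
Let $T$ be any group, and let $G$ be a subgroup of $\Diag(T,k)$ containing the right multiplications. If $\Gamma$ is a connected $(G,2)$-arc-transitive digraph on the cosets of $D$, then one of the following holds.
\begin{itemize}
\item[(a)] $k=2$, $T$ is cyclic and $\Gamma$ has valency $1$.
\item[(b)] $T$ is a finite quasisimple group, $k=|T/Z(T)|$ and $\Gamma=\Cos(T^k,D,(y_1,\dots,y_k))$, where $\{y_1,\dots,y_k\}$ is a homogeneous transversal for $Z(T)$ in $T$.
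\end{itemize}
Conversely, each digraph in \emph{(b)} is connected and is $(G,2)$-arc-transitive for some such $G$.
\end{theorem}

Thus infinite simple groups give no examples, whereas some groups that are not simple do, such as $3{\cdot}\A_6$ and $2{\cdot}\M_{12}$ (Example~\ref{exCover}). Our method also describes the quasiprimitive examples of type PA whose socle is regular on arcs (Proposition~\ref{propPA}). These include the family in~\cite[Section~2.3]{GX}.

The reduction for product actions in~\cite[Theorem~1.3]{GX} likewise needs only transitivity on geodesics.

\begin{theorem}\label{thmProd}
Let $L$ be a transitive permutation group on a finite set $\Delta$, let $m\geqslant2$, and let $L^m\trianglelefteq G\leqslant\Sym(\Delta)\wr\Sy_m$ with $G$ transitive on the $m$ coordinates. Then every $(G,2)$-geodesic-transitive digraph with vertex set $\Delta^m$ is $(G,2)$-arc-transitive.
\end{theorem}

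\begin{corollary}\label{corPrim}
Let $\Gamma$ be a finite $(G,2)$-geodesic-transitive digraph, where $G$ is vertex-primitive and not almost simple. Then $\Gamma$ is a directed cycle, a power $\Gamma(T)^m$ with $T$ nonabelian simple, or a power $\Sigma^m$ with $m\geqslant2$, where $\Sigma$ is $2$-arc-transitive under a vertex-primitive almost simple group.
\end{corollary}

It is natural to hope that Theorem~\ref{thmMain} holds for every regular subnormal subgroup, and that $3$-arc-transitivity is excluded for the full automorphism group, as it is in~\cite{GX}. Both statements are false. Recall that the \emph{defect} of a subnormal subgroup $R$ of $G$ is the least length of a subnormal series from $R$ to $G$.

\begin{theorem}\label{thmSharp}
\begin{itemize}
\item[(a)] Let $\Gamma$ be a finite $(G,s)$-arc-transitive digraph of valency $d\geqslant2$, and let $R\leqslant G$ be vertex-regular. Then the number of conjugates of $R$ in $G$ is a multiple of $d^{s-1}$, and if $R$ is subnormal then its defect is at least $s$. For all $d,s\geqslant2$ there is a connected example in which $R$ has exactly $d^{s-1}$ conjugates and defect exactly $s$.
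\item[(b)] For each prime power $q\geqslant3$, the digraph $\Gamma(\AGL_1(q))$ is $(q-1)$-arc-transitive.
\end{itemize}
\end{theorem}

Nor can the $2$-geodesics in Theorem~\ref{thmMain} be replaced by their pairs of end vertices, as the Paley tournaments show. We do not determine $\Aut(\Gamma(K))$ for general $K$, or list the quasisimple groups that have a homogeneous transversal.

After the preliminaries in Section~\ref{secPre}, we prove Theorem~\ref{thmMain} in Section~\ref{secMain}. Corollary~\ref{corSD} and Theorem~\ref{thmDiag} are proved in Section~\ref{secDiag}, Theorem~\ref{thmProd} and Corollary~\ref{corPrim} in Section~\ref{secProd}, and Theorem~\ref{thmSharp} in Section~\ref{secSharp}.

\section{Preliminaries}\label{secPre}

In a direct product of digraphs, a pair of vertices is an arc when it is an arc in every coordinate. If $C\trianglelefteq G\leqslant\Aut(\Gamma)$, the quotient of $\Gamma$ by $C$ has the $C$-orbits as vertices and the images of arcs as arcs. We call $\Gamma$ a \emph{normal cover} of this quotient if the quotient map is a bijection on each in-neighbourhood and each out-neighbourhood.

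\subsection{Arcs and geodesics}

\begin{lemma}\label{lemConst}
Let $\Gamma$ be a connected vertex-transitive digraph. If a function $f$ on the arcs satisfies $f(u,v)=f(v,w)$ for every $2$-arc $u\rightarrow v\rightarrow w$, then $f$ is constant.
\end{lemma}

\begin{proof}
Each vertex has an in-neighbour and an out-neighbour, so $f$ takes a single value on the arcs incident with a given vertex. Now use connectivity.
\end{proof}

We say that $z$ \emph{continues} the arc $(v,w)$ if $v\rightarrow w\rightarrow z$ is a $2$-geodesic.

\begin{lemma}\label{lemHalf}
In a vertex-transitive and arc-transitive digraph of finite valency $d$, each arc is continued by more than $d/2$ vertices.
\end{lemma}

\begin{proof}
Let $\lambda=|\Gamma^+(v)\cap\Gamma^+(w)|$ for an arc $(v,w)$. There are $d\lambda$ arcs inside $\Gamma^+(v)$, so antisymmetry gives $\lambda\leqslant(d-1)/2$. The arc $(v,w)$ is continued by $d-\lambda$ vertices.
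\end{proof}

\subsection{Coset digraphs}

Let $K\leqslant N$ and $g\in N$. We write $\Cos(N,K,g)$ for the set of right cosets of $K$, with $Kn\rightarrow Kn'$ when $n'n^{-1}\in KgK$. The following facts are standard (compare~\cite[Lemma~2.4]{GX}). This is a digraph if and only if $g^{-1}\notin KgK$, and it is connected if and only if $N=\langle K,g\rangle$. The group $N$ is transitive on vertices and on arcs, and the arc $(K,Kg)$ has stabilizer $K\cap K^g$. Conversely, if $N$ is transitive on the vertices and arcs of $\Gamma$ and $v\rightarrow v^g$, then $v^n\mapsto N_vn$ is an isomorphism from $\Gamma$ to $\Cos(N,N_v,g)$.

In the next lemma the action need not be faithful and the relation need not be antisymmetric.

\begin{lemma}\label{lemWalk}
Let $G$ act on $V$ preserving a relation $\rightarrow$, and let $N\trianglelefteq G$ be transitive on $V$ and regular on arcs. Let $v\rightarrow w=v^g$ with $g\in N$, and put $K=N_v$. Then $G=N\rtimes G_{vw}$, and conjugation by $G_{vw}$ preserves $K$ and $Kg$. For $s\geqslant2$, the action of $G_{vw}$ on the $s$-arcs beginning with $(v,w)$ is equivalent to its action on $(Kg)^{s-1}$ by simultaneous conjugation.
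\end{lemma}

\begin{proof}
The first assertions follow from the regularity of $N$ on arcs and the equality $Kg=\{n\in N\mid v^n=w\}$. A sequence of $s$ arcs beginning with $(v,w)$ can be written uniquely as $(v,w)^{n_0},\dots,(v,w)^{n_{s-1}}$ with $n_i\in N$ and $n_0=1$. It is an $s$-arc precisely when $h_i:=n_in_{i-1}^{-1}$ lies in $Kg$ for $1\leqslant i\leqslant s-1$. Sending it to $(h_1,\dots,h_{s-1})$ gives the equivalence.
\end{proof}

\subsection{Polynomial functions}

For $\sigma\in\Aut(K)$ and $a\in K$ there is a unique automorphism of $K[x]$ that induces $\sigma$ on $K$ and sends $x$ to $ax$. These automorphisms form a group, which acts faithfully on the coset $Kx$ by $tx\mapsto t^\sigma ax$. We may therefore identify it with the holomorph $\Hol(K)$, the group of permutations $t\mapsto t^\sigma a$ of $K$. Transitivity of a subgroup of $\Hol(K)$ always refers to this action.

For $t\in K$, let $F_t$ be the kernel of the homomorphism $K[x]\to K$ that fixes $K$ pointwise and sends $x$ to $t^{-1}$. Since $K[x]$ is also the free product of $K$ and $\langle tx\rangle$, the group $F_t$ is the normal closure of $tx$. Moreover,
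\begin{equation}\label{eqF}
K[x]=F_t\rtimes K,\qquad F_t\cap Kx=\{tx\},\qquad J(K)=\bigcap_{t\in K}F_t.
\end{equation}
Hence $\Hol(K)$ permutes the groups $F_t$ as it permutes the elements $tx$, and it preserves $J(K)$.

In $\Pol(K)$, the elements of $K$ are the constant functions and $x$ is the identity function. The group $F_1$ is generated by the $K$-conjugates of $x$, so its image is $I(K)$, and $I(K)\cap KxK=\Inn(K)$. Representing each coset of $K$ by its element in $I(K)$, we obtain
\begin{equation}\label{eqCos}
\Gamma(K)\cong\Cos(\Pol(K),K,x).
\end{equation}

\begin{lemma}\label{lemSimple}
If $T$ is a finite nonabelian simple group, then $\Gamma(T)$ is the digraph of~\cite[Construction~3.1]{GX}. If $K=T_1\times\dots\times T_m$ is a product of such groups, then $\Gamma(K)\cong\Gamma(T_1)\times\dots\times\Gamma(T_m)$.
\end{lemma}

\begin{proof}
By a theorem of Fr\"ohlich~\cite{Frohlich} (see also~\cite{MR}), every function from $T$ to $T$ is polynomial. So $\Pol(T)=T^{|T|}$, the constants form the diagonal subgroup, and $x$ is a tuple listing the elements of $T$. With~\eqref{eqCos} this proves the first claim.

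Polynomial functions on $K$ are evaluated coordinatewise, so $\Pol(K)$ is a subdirect subgroup of $\prod_j\Pol(T_j)$. The normal closure of the constants $T_j$ is the whole factor $\Pol(T_j)$. Hence $\Pol(K)=\prod_j\Pol(T_j)$, and $KxK$ is the product of the double cosets $T_jxT_j$.
\end{proof}

\section{Regular subgroups of defect two}\label{secMain}

\subsection{Constructing the digraphs}

\begin{construction}\label{Con}
Let $K$ be a nontrivial group, $P$ a transitive subgroup of $\Hol(K)$, and $U$ a $P$-invariant normal subgroup of $K[x]$ with $K\cap U=1$. Put $N=K[x]/U$, and keep the names $K$ and $x$ for their images in $N$. Call $U$ \emph{admissible} if $K\cap K^x=1$ in $N$. In this case let $\Gamma=\Cos(N,K,x)$, and let $G=N\rtimes P$, where $h\in P$ acts on vertices by $Kn\mapsto Kn^h$.
\end{construction}

\begin{lemma}\label{lemCon}
In \emph{Construction~\ref{Con}}, $\Gamma$ is a connected digraph of valency $|K|$, the group $G$ acts faithfully on $\Gamma$, and $N$ is regular on arcs. Moreover, $\Gamma$ is $(G,2)$-arc-transitive but not $(G,3)$-arc-transitive.
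\end{lemma}

\begin{proof}
The group $P$ preserves $K$ and $KxK$, so it preserves $\rightarrow$. As $N=\langle K,x\rangle$ and $K\cap K^x=1$, the relation is connected of valency $|K|$, and $N$ is regular on arcs. Hence the stabilizer in $G$ of the arc $(K,Kx)$ is $P$. By Lemma~\ref{lemWalk}, $P$ acts on the $2$-arcs beginning with this arc as it does on $Kx$, that is, faithfully and transitively. So $G$ is faithful and is transitive on $2$-arcs. It is not transitive on $3$-arcs, because $P$ preserves the diagonal of $Kx\times Kx$ and $|K|\geqslant2$.

If $x^{-1}\in KxK$, then $K\rightarrow Kx\rightarrow K$ would be a $2$-arc fixed by $P$, whereas $P$ has no fixed point on $Kx$. Thus $\Gamma$ is a digraph.
\end{proof}

\begin{lemma}\label{lemReg}
In \emph{Construction~\ref{Con}}, $N$ has a vertex-regular normal subgroup if and only if $U\leqslant J(K)$. In that case its vertex-regular normal subgroups are the $|K|$ groups $F_t/U$. They form one conjugacy class in $G$ and intersect in $J(K)/U$.
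\end{lemma}

\begin{proof}
Let $R\trianglelefteq N$ be vertex-regular. Then $R$ contains $tx$ for some $t\in K$. So the preimage of $R$ in $K[x]$ contains $F_t$ and meets $K$ trivially, and by~\eqref{eqF} it equals $F_t$. Thus $U\leqslant F_t$. Since $P$ preserves $U$ and is transitive on the groups $F_t$, we have $U\leqslant J(K)$. The converse and the remaining claims follow from~\eqref{eqF} and the transitivity of $P$.
\end{proof}

\begin{lemma}\label{lemAdm}
A $P$-invariant normal subgroup $U$ of $K[x]$ contained in $J(K)$ is admissible if and only if $[z,x]\notin U$ for all $z\in Z(K)\setminus\{1\}$. In particular, $J(K)$ is admissible if and only if $Z(K)=1$.
\end{lemma}

\begin{proof}
Clearly $K\cap U=1$. Suppose that $z^x=z'$ in $N$, where $z,z'\in K$. As $U\leqslant J(K)$, we have $z^t=z'$ for all $t\in K$, so $z'=z\in Z(K)$. Hence $K\cap K^x=\{z\in Z(K)\mid[z,x]\in U\}$. Finally, $[z,x]\in J(K)$ for all $z\in Z(K)$.
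\end{proof}

\subsection{Classification}

\begin{proposition}\label{propArcReg}
Let $\Gamma$ be a connected $(G,2)$-arc-transitive digraph of valency at least $2$, and let $N\trianglelefteq G$ be vertex-transitive and regular on arcs. Then $\Gamma$, $N$ and $G$ arise from \emph{Construction~\ref{Con}} with $K=N_v$.
\end{proposition}

\begin{proof}
Choose $g\in N$ with $v\rightarrow w=v^g$. Then $\Gamma\cong\Cos(N,K,g)$, $K\neq1$ and $N=\langle K,g\rangle$. Let $U$ be the kernel of the epimorphism $K[x]\to N$ that fixes $K$ pointwise and sends $x$ to $g$.

By Lemma~\ref{lemWalk}, each $h\in G_{vw}$ induces an automorphism of $K$ and conjugates $g$ to $ag$ for some $a\in K$. Conjugation by $h$ therefore lifts to a unique element of $\Hol(K)$, and this element preserves $U$. The resulting homomorphism $G_{vw}\to\Hol(K)$ is injective, since a permutation that fixes $v$ and centralizes the transitive group $N$ is trivial. Its image $P$ is transitive and $G=N\rtimes P$, again by Lemma~\ref{lemWalk}. Finally, $U$ is admissible because $K\cap K^g=N_{vw}=1$.
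\end{proof}

For the rest of this section, $\Gamma$ is a connected digraph and $R\trianglelefteq N\trianglelefteq G\leqslant\Aut(\Gamma)$ with $R$ vertex-regular. Note that every $G$-conjugate of $R$ is again a vertex-regular normal subgroup of $N$. Fix an arc $(v,w)$, put $K=N_v$, and let $g$ be the element of $R$ with $v^g=w$.

\begin{lemma}\label{lemCent}
$N_{vw}$ centralizes $g$, and is equal to the stabilizer in $N$ of the arc $(w,w^g)$.
\end{lemma}

\begin{proof}
If $n\in N_{vw}$, then $g^n$ is an element of $R$ that maps $v$ to $w$, so $g^n=g$. The stabilizer of $(w,w^g)=(v,w)^g$ is thus $(N_{vw})^g=N_{vw}$.
\end{proof}

For finite digraphs, the transitivity of $N$ on arcs in the next lemma is a case of~\cite[Corollary~2.11]{GX}.

\begin{lemma}\label{lemTwoArc}
If $\Gamma$ is $(G,2)$-arc-transitive, then $N$ is regular on arcs.
\end{lemma}

\begin{proof}
The two arcs of the $2$-arc $v\rightarrow w\rightarrow w^g$ lie in the same $N$-orbit, and by Lemma~\ref{lemCent} they have the same stabilizer in $N$. Since $N\trianglelefteq G$, every $2$-arc has these two properties. By Lemma~\ref{lemConst}, all arcs lie in one $N$-orbit and have the same stabilizer in $N$. This stabilizer fixes every vertex, so it is trivial.
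\end{proof}

\begin{lemma}\label{lemGeo}
If $\Gamma$ has finite valency $d$ and is $(G,2)$-geodesic-transitive, then every $2$-arc is a $2$-geodesic. Hence $\Gamma$ is $(G,2)$-arc-transitive.
\end{lemma}

\begin{proof}
The vertices $v^{g^j}$ with $j\geqslant1$ cannot all lie in the finite set $\Gamma^+(v)$, for then one of them would equal $v$. Let $j$ be least with $v^{g^j}\notin\Gamma^+(v)$. Then $j\geqslant2$ and $v\rightarrow v^{g^{j-1}}$. Applying $g$, we see that $v^{g^j}$ continues $(v,w)$.

Let $X$ be the set of $G_{vw}$-conjugates of $g$, so that $X\subseteq Kg$. As $G$ is transitive on $2$-geodesics, the vertices continuing $(v,w)$ are the $v^{y^j}$ with $y\in X$. Lemma~\ref{lemHalf} gives
\begin{equation}\label{eqX}
d/2<|X|\leqslant|K|.
\end{equation}

We next show that $N$ is regular on arcs. The group $N_{vw}$ is normal in $G_{vw}$, so by Lemma~\ref{lemCent} it centralizes $X$. Hence $N_{vw}\leqslant N_{wz}$ whenever $z$ continues $(v,w)$. The groups $N_{wz}$ with $z\in\Gamma^+(w)$ are conjugate in $G_w$, so they all have the same finite index in $N_w$, and $N_{vw}$ is one of them by Lemma~\ref{lemCent}. Thus $N_{wz}=N_{vw}$ for more than half of the vertices $z\in\Gamma^+(w)$. The fibres of the map $z\mapsto N_{wz}$ on $\Gamma^+(w)$ are permuted transitively by $G_w$, so they have equal size and there is only one. By arc-transitivity, the two arcs of any $2$-arc have the same stabilizer in $N$, and Lemma~\ref{lemConst} yields $N_{vw}=1$. Therefore $K$ is semiregular on $\Gamma^+(v)$, and $|K|$ divides $d$. Now~\eqref{eqX} forces $|K|=d$, as required.

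Suppose that some $2$-arc is not a $2$-geodesic. Then $d\geqslant2$ by Lemma~\ref{lemHalf}. We may take the $2$-arc to be $v\rightarrow w\rightarrow w^h$ with $h\in Kg$. As $v^{h^2}=w^h$ lies in $\Gamma^+(v)=v^{hK}$, we have
\[
h^2=ahc\quad\text{for some }a,c\in K.
\]
Each $y\in X$ lies in a $G$-conjugate $R'$ of $R$. The projection of $N=R'\rtimes K$ onto $K$ sends $h=(hy^{-1})y$ to $t:=hy^{-1}\in K$. Hence $t^2=atc$, that is,
\[
t^{-1}at=tc^{-1}.
\]
This holds for $|X|>|K|/2$ distinct elements $t$, so $a$ has more than $|K|/2$ conjugates in $K$. The centralizer of $a$ in $K$ is then trivial, which is impossible as $|K|=d\geqslant2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Lemma~\ref{lemGeo}, $\Gamma$ is $(G,2)$-arc-transitive under either hypothesis. By Lemma~\ref{lemTwoArc} and Proposition~\ref{propArcReg}, it arises from Construction~\ref{Con}. Parts~(a) and~(b) now follow from Lemmas~\ref{lemCon} and~\ref{lemReg}. These two lemmas together with Lemma~\ref{lemAdm} also give the converse.

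By~(b), the quotient of $\Gamma$ by $C$ is $\Cos(\Pol(K),K,x)$. If $Z(K)=1$, this is $\Gamma(K)$ by~\eqref{eqCos}. In both digraphs $K$ is then regular on the in-neighbours and on the out-neighbours of the vertex $K$, so $\Gamma$ is a normal cover of $\Gamma(K)$. If $C=1$, then $U=J(K)$, so $Z(K)=1$ by Lemma~\ref{lemAdm} and $\Gamma\cong\Gamma(K)$. This proves~(c).
\end{proof}

\section{Diagonal and quasiprimitive actions}\label{secDiag}

\subsection{Products of simple groups}

\begin{proof}[Proof of Corollary~\ref{corSD}]
Let $R$ be the given subgroup. As $R$ is not cyclic, $\Gamma$ has valency at least $2$. The simple factors of $R$ and their conjugates are subnormal in $G$, and distinct nonabelian simple subnormal subgroups commute. So the normal closure $N$ of $R$ is a direct product of simple groups, and $R\trianglelefteq N$. Then $K=N_v\cong N/R$ is also a direct product of nonabelian simple groups. Theorem~\ref{thmMain}(c) and Lemma~\ref{lemSimple} give the first assertion.

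In types SD and CD, the socle $N=T^k$ is a minimal normal subgroup of $G$. Its simple factors are partitioned into $m$ sets, and $N_v\cong T^m$ is the product of one full diagonal subgroup for each set. Here $m=1$ for type SD. Omitting one factor from each set gives a vertex-regular proper normal subgroup of $N$, which is core-free in $G$. Hence $\Gamma\cong\Gamma(T^m)\cong\Gamma(T)^m$.
\end{proof}

\subsection{Diagonal groups over an arbitrary group}

\begin{proof}[Proof of Theorem~\ref{thmDiag}]
Let $N\cong T^k/Z(D)$ be the group of right multiplications, let $v=D$, and put $K=N_v\cong T/Z(T)$. For each coordinate $i$, the tuples with $i$th entry $1$ induce a vertex-regular normal subgroup $R_i$ of $N$. The group $\Diag(T,k)$ normalizes $N$ and permutes the $R_i$. By Lemma~\ref{lemTwoArc}, $\Gamma=\Cos(T^k,D,g)$ for some $g=(y_i)$, and $\Gamma$ has valency $|K|$. Connectivity gives
\begin{equation}\label{eqGen}
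\langle D,g\rangle=T^k.
\end{equation}
If $K=1$, then $N\cong T^{k-1}$ is a nontrivial cyclic group, and (a) holds.

Suppose that $K\neq1$. By Theorem~\ref{thmMain}(a), each $R_i$ has $|K|$ conjugates in $G$, so $|K|\leqslant k$. If $k$ were infinite, we would have $2^k\leqslant|N|\leqslant|K[x]|\leqslant k$. So $k$ is finite, and $k\geqslant4$ because $T/Z(T)$ is not cyclic. By~\eqref{eqGen} the group $(T/T')^{k-1}$ is cyclic, so $T$ is perfect. Since $T/Z(T)$ is finite, Schur's theorem shows that $T=T'$ is finite.

Let $S$ be a simple quotient of $T$, necessarily nonabelian. By~\eqref{eqGen}, the $y_i$ have distinct images in $S$. Hence
\[
k\leqslant|S|\leqslant|T/Z(T)|=|K|\leqslant k.
\]
So $T$ is quasisimple, $Y=\{y_1,\dots,y_k\}$ is a transversal for $Z(T)$, and $R_1,\dots,R_k$ are distinct and conjugate in $G$.

Put $w=Dg$. As $K$ acts on the vertices by inner automorphisms of $T$, each element of $\Diag(T,k)$ fixing $v$ is induced by a pair $(\sigma,\pi)\in\Aut(T)\times\Sy_k$. Such a pair fixes $w$ if and only if there is $a\in T$ with
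\begin{equation}\label{eqHom}
y_{i^\pi}=ay_i^\sigma\quad\text{for all }i.
\end{equation}
The map $t\mapsto at^\sigma$ lies in $\Hol(T)$. Since $G=NG_{vw}$, the group $G_{vw}$ is transitive on the $R_i$. Therefore $Y$ is homogeneous, and (b) holds.

Conversely, let $T$ and $g=(y_i)$ be as in~(b), and put $S=T/Z(T)$. Modulo the centre of $T^k$, the triple $(T^k,D,g)$ becomes $(\Pol(S),S,x)$. Thus $g^{-1}\notin DgD$ and $D\cap D^g=Z(D)$, and~\eqref{eqGen} holds because $T^k$ is perfect. So $\Cos(T^k,D,g)$ is a connected digraph on whose arcs $N$ is regular. Let $P$ be the group of pairs satisfying~\eqref{eqHom} for some $a$, and let $G=NP$. By homogeneity, $P$ is transitive on the $R_i$. The unique element of $R_i$ in $Kg$ is the image of $(y_i^{-1},\dots,y_i^{-1})g$, and these $k$ elements exhaust $Kg$. Hence $P$ is transitive on $Kg$, and Lemma~\ref{lemWalk} completes the proof.
\end{proof}

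\begin{example}\label{exCover}
Let $T$ be finite and quasisimple with centre $Z$. Suppose that $X_1,X_2\leqslant T$ meet $Z$ trivially, that their images satisfy $T/Z=\overline{X}_1\overline{X}_2$, and that every homomorphism $\overline{X}_1\cap\overline{X}_2\to Z$ is trivial. Then the lifts of $\overline{X}_1\cap\overline{X}_2$ to $X_1$ and to $X_2$ coincide. So $|X_1X_2|=|T/Z|$, and $Y=X_1X_2$ is a transversal for $Z$. It is homogeneous, being an orbit of the group of maps $t\mapsto a^{-1}tb$ with $a\in X_1$ and $b\in X_2$.

This applies to $T=3{\cdot}\A_6$: the group $\A_6$ is a product of two copies of $\A_5$ meeting in a group of order $10$, and the Schur multiplier of $\A_5$ has order $2$. It also applies to $T=2{\cdot}\M_{12}$: the group $\M_{12}$ is a product of two copies of $\M_{11}$ meeting in $\mathrm{PSL}_2(11)$, and $\M_{11}$ has trivial multiplier (see~\cite{Atlas}).
\end{example}

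\subsection{Quasiprimitive groups with arc-regular socle}

For types SD and CD, Theorem~\ref{thmMain} shows that the socle is regular on arcs. The next result describes all the quasiprimitive examples with this property, including those of type PA.

\begin{proposition}\label{propPA}
The pairs $(\Gamma,G)$ in which $\Gamma$ is a finite connected $(G,2)$-arc-transitive digraph of valency at least $2$, and $G$ is vertex-quasiprimitive with socle regular on arcs, are precisely those given by \emph{Construction~\ref{Con}} subject to the following conditions.
\begin{itemize}
\item[(i)] $K$ is finite, and $U=\bigcap_{h\in P}(\ker\theta)^h$ for an epimorphism $\theta$ from $K[x]$ to a finite nonabelian simple group $T$.
\item[(ii)] No nonidentity element of $P$ induces an inner automorphism of $N$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemTwoArc} with $R=N$, a $2$-arc-transitive group on a connected digraph of valency at least $2$ has no vertex-regular normal subgroup. If such a group is finite, it is therefore quasiprimitive if and only if it has a vertex-transitive minimal normal subgroup $N\cong T^k$, with $T$ nonabelian simple, whose centralizer is trivial. In that case $N$ is the socle. In Construction~\ref{Con}, $N$ is a finite nonabelian minimal normal subgroup of $G$ exactly when (i) holds, and its centralizer is then trivial exactly when (ii) holds. Now apply Proposition~\ref{propArcReg} and Lemma~\ref{lemCon}.
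\end{proof}

A vertex-transitive normal subgroup $N$ of a finite $2$-arc-transitive group is transitive on arcs~\cite[Corollary~2.11]{GX}. If $N_v$ is cyclic, then its subgroups $N_{uv}$ and $N_{vw}$ coincide for each $2$-arc $u\rightarrow v\rightarrow w$, as they have the same order. For connected digraphs $N$ is then regular on arcs by Lemma~\ref{lemConst}. So Proposition~\ref{propPA} covers the examples in~\cite[Section~2.3]{GX}, where $|N_v|=2$.

\section{Product actions}\label{secProd}

\begin{proof}[Proof of Theorem~\ref{thmProd}]
Let $\Gamma$ be such a digraph, of valency $d$, and let $(v,w)$ be an arc. Call a subset of $\Delta^m$ a \emph{box} if it is a Cartesian product of subsets of $\Delta$. Elements of $G$ map boxes to boxes. We first show that $\Gamma^+(w)$ is a box.

Let $E$ be the $L^m$-orbit of $(v,w)$, and let $E^j$ be the set of pairs joined by a walk of $j$ arcs from $E$. The relation $E$, and hence each $E^j$, is a product of $m$ relations on $\Delta$ and is preserved by $G_{vw}$. Since $E$ contains a closed walk, there is a least $j\geqslant2$ such that some pair in $E^j$ is not an arc. Then
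\[
B=\{z\mid(w,z)\in E^{j-1}\}
\]
is a $G_{vw}$-invariant box in $\Gamma^+(w)$, and it contains a vertex continuing $(v,w)$. It therefore contains all such vertices, and $|B|>d/2$ by Lemma~\ref{lemHalf}.

As $G_w$ is transitive on $\Gamma^+(w)$, each out-neighbour of $w$ lies in $B^h$ for more than half of the elements $h\in G_w$. Thus any two out-neighbours lie in a common box $B^h\subseteq\Gamma^+(w)$. In particular, replacing a coordinate of one out-neighbour by the same coordinate of another yields an out-neighbour. Hence $\Gamma^+(w)$ is a box.

Since $L^m$ is vertex-transitive, it follows that the arc set is the product of its projections $\Sigma_1,\dots,\Sigma_m$ to the coordinates. The group $G$ permutes these relations transitively. Say that coordinate $i$ of a $2$-arc $a\rightarrow b\rightarrow c$ is \emph{open} if $(a_i,c_i)\notin\Sigma_i$. The number of open coordinates is $G$-invariant, and it is positive exactly for $2$-geodesics. As $2$-geodesics exist, each coordinate is open in some $2$-arc.

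Suppose that some $2$-arc has no open coordinate. A $2$-arc can be chosen independently in each coordinate, so we obtain one $2$-geodesic with exactly one open coordinate and another with $m\geqslant2$. This contradicts transitivity on $2$-geodesics. Hence every $2$-arc is a $2$-geodesic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPrim}]
The digraph is connected since $G$ is primitive. By the O'Nan-Scott Theorem, either $G$ has a regular normal subgroup, or it has type SD, CD or PA. In the first case, Lemmas~\ref{lemGeo} and~\ref{lemTwoArc} with $R=N$ show that $\Gamma$ has valency $1$, so it is a directed cycle. Types SD and CD are covered by Corollary~\ref{corSD}. In type PA, Theorem~\ref{thmProd} shows that $\Gamma$ is $(G,2)$-arc-transitive. By~\cite[Corollary~1.5]{GX}, such a digraph is a power $\Sigma^m$ with $m\geqslant2$ and $\Sigma$ as stated.
\end{proof}

\section{Larger defect and larger groups}\label{secSharp}

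\begin{proof}[Proof of Theorem~\ref{thmSharp}\textup{(a)}]
Fix an arc $(v,w)$. To each conjugate of $R$ assign the $s$-arc $(v,v^g,\dots,v^{g^s})$, where $g$ is the element of that conjugate mapping $v$ to $w$. This assignment is $G_{vw}$-equivariant, and $G_{vw}$ is transitive on the $d^{s-1}$ different $s$-arcs that begin with $(v,w)$. So $d^{s-1}$ divides the number of conjugates.

For $t\geqslant2$, a vertex-transitive normal subgroup of a $t$-arc-transitive group is $(t-1)$-arc-transitive~\cite[Corollary~2.11]{GX}. If $R$ had defect less than $s$, it would therefore be transitive on arcs, which is impossible as $d\geqslant2$.

For equality we use digraphs of the kind constructed by Praeger~\cite{Praeger1989}. Let $\Lambda=(\mathbb{Z}/d\mathbb{Z})[y]/(y^{s+1})$, let the unit $\xi=1+y$ act on $\Lambda$ by multiplication, and put $G=\Lambda\rtimes\langle\xi\rangle$. The powers $1,\xi,\dots,\xi^s$ form a basis of $\Lambda$. Let $H\leqslant\Lambda$ be spanned by $1,\xi,\dots,\xi^{s-1}$, and let $\Gamma=\Cos(G,H,\xi)$.

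By induction on $i\leqslant s$, the stabilizer of the $i$-arc $(H,H\xi,\dots,H\xi^i)$ is spanned by $\xi^i,\dots,\xi^{s-1}$, and so has order $d^{s-i}$. Thus $\Gamma$ has valency $d$ and $G$ is regular on its $s$-arcs. The relation is antisymmetric, since otherwise both closed and non-closed $2$-arcs would exist. It is connected because $G=\langle H,\xi\rangle$.

The group $R=y^s\Lambda\rtimes\langle\xi\rangle$ is a complement to $H$, so it is vertex-regular. Its normalizer is $y^{s-1}\Lambda\rtimes\langle\xi\rangle$, of index $d^{s-1}$. The groups $y^i\Lambda\rtimes\langle\xi\rangle$ with $0\leqslant i\leqslant s$ form a subnormal series of length $s$ from $G$ down to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}\textup{(b)}]
Put $e=q-1$. Write $K=\AGL_1(q)$ as $\mathbb{F}_q^*\times\mathbb{F}_q$ with product $(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\beta+\alpha\beta')$. Then $Z(K)=1$, and the inner automorphisms of $K$ are the maps
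\[
(\alpha,\beta)\mapsto(\alpha,\delta\beta+\gamma(1-\alpha))\qquad(\delta\in\mathbb{F}_q^*,\ \gamma\in\mathbb{F}_q).
\]
Let $W$ be the set of triples $(m,a,b)$ with $m\in\mathbb{Z}/e\mathbb{Z}$, where $a$ and $b$ are vectors over $\mathbb{F}_q$ indexed by $\mathbb{Z}/e\mathbb{Z}$ and $\sum_jb_j=0$. Identify $(m,a,b)$ with the function
\[
(\alpha,\beta)\mapsto\Big(\alpha^m,\ \sum_j(a_j\beta+b_j)\alpha^{m-j}\Big).
\]
Distinct triples give distinct functions. Multiplying on the left by the inner automorphism above adds $1$ to $m$, adds $\delta$ to $a_{m+1}$, adds $\gamma$ to $b_{m+1}$ and subtracts $\gamma$ from $b_m$.

As $b_m$ is determined by the other $b_j$, we can record $(m,a,b)$ as the residue $m$ together with the pairs $p_j=(a_{j+1},b_j)$, where the second entry of $p_m$ is erased. A step along an arc then replaces $p_m$ by an arbitrary pair with a different first entry, erases the second entry of $p_{m+1}$, and increases $m$ by $1$. Since $q\geqslant3$, any two triples with the same $m$ are joined by a walk of $2e$ steps. So $W$ is connected, and as it contains the identity of $\Pol(K)$ we have $W=I(K)$.

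Let $Q\cong\Sy_q\wr\Sy_q$ be the group of permutations of $\mathbb{F}_q^2$ preserving the partition by first entries. Let $Q^e$ act on $W$, with its $j$th factor acting on $p_j$ (and on the first entry alone when $j=m$). This action preserves arcs. An $e$-arc starting at $m=0$ replaces each $p_j$ exactly once, and it is determined by the old and new values of the $p_j$. The group $Q$ is transitive on the ordered pairs of points of $\mathbb{F}_q^2$ with different first entries, so $Q^e$ is transitive on these $e$-arcs. As $\Gamma(K)$ is vertex-transitive, it is $e$-arc-transitive.
\end{proof}

\end{document}
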